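\documentclass[aps,prd,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{Restoring Lorentz Invariance with MOND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho\v{r}ava-Lifshitz gravity yields MOND if the coupling $\alpha$ of its
acceleration term depends on the acceleration, and the decline of
$\alpha$ in strong fields has been proposed as the reason that the
preferred frame goes unseen. Here I show that this proposal is unstable
as it stands, and I give a theory in which it works. In the existing
theory a static weak field has modes with arbitrarily large growth rates
as soon as $\alpha$ falls faster than the inverse acceleration. Mixing
an auxiliary scalar with the expansion of the foliation removes the
instability, with no new parameter and no new propagating mode. The
static solutions and their lensing are unchanged. For any monotonic
interpolating function, and about any background, all three modes have
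positive kinetic energy and real speeds. In the weak field limit every
static field of a fixed source is stable to perturbations of any
amplitude. The coupling may then vanish identically above a finite
acceleration, where the theory becomes General Relativity with a Lorentz
invariant massless scalar.
\end{abstract}

\maketitle

\section{Introduction}

In Ho\v{r}ava-Lifshitz gravity (HLG) improved ultraviolet behavior is
obtained at the price of a preferred foliation of space-time \cite{hor}.
The foliation carries a scalar mode, the khronon, which owes its inertia
to a term $\alpha a^2$ in the action, where $a$ is the acceleration of
the preferred observers \cite{bps}. Experiment requires $\alpha$ to be
small. Sanders \cite{san} proposed that $\alpha$ is a function of $a$,
negligible in the Solar System and close to 2 below
$a_0\approx1.2\times10^{-10}$ m\,s$^{-2}$. The violation of Lorentz
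Invariance (LI) is then hidden locally, and it appears in galaxies as
Milgrom's modified dynamics (MOND) \cite{mil83,bekmil}. Blanchet and
Marsat (BM) \cite{bm} independently gave a closely related theory; both
descend from the generalized Einstein-Aether theories \cite{zfs}.
Bonetti and Barausse \cite{bb} worked out the post-Newtonian expansion,
and Blanchet and Skordis \cite{bs} added a term which mimics cosmic dark
matter. Sanders left the question of stability open. The best result
that I know is due to Flanagan \cite{fla}, who showed that spherical,
cylindrical and planar solutions of the BM theory are stable deep in the
MOND regime. He also noticed that his sufficient conditions must fail
during the return to General Relativity (GR), and suggested that there
might be an instability.

I first prove that there is one. It requires no symmetry, its growth
rate is unbounded, and it is present whenever $\alpha$ falls faster than
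$1/a$. I then give an action which has the same static solutions and is
free of this restriction. The new theory keeps a healthy khronon even
where $\alpha$ is exactly zero, so that LI can be fully restored at high
accelerations. Its Friedmann equation is that of GR, with equal local
and cosmological values of $G$. Finally I show that, at the cost of one
length scale, the weak field theory can also meet the Cassini limit on
the Solar System quadrupole without losing stability.

\section{Background}

I set $c=1$ and use signature $(-+++)$. The leaves of the foliation are
level surfaces of a scalar $C$, with unit normal
$$A_\mu=-NC_{,\mu},\qquad
N=(-g^{\alpha\beta}C_{,\alpha}C_{,\beta})^{-1/2}.\eqno(1)$$
In the preferred frame $C$ is the time coordinate, $N$ the lapse, $N_i$
the shift and $\gamma_{ij}$ the metric of a leaf, with covariant
derivative $D_i$. The extrinsic curvature is $K_{ij}$, its trace is
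$K=\nabla_\mu A^\mu$, and the acceleration is $a_i=(\ln N)_{,i}$.
Modified HLG has the action
$$S_0=\frac{1}{16\pi G}\int[R-\lambda K^2+2F(a)]\sqrt{-g}\,d^4x+S_m
\eqno(2)$$
with matter minimally coupled to $g_{\mu\nu}$ and
$$\frac{dF}{da}=\alpha a=2[1-\mu(a)]a\equiv2P(a).\eqno(3)$$
Here $\lambda$ is the $\lambda'$ of ref.\ \cite{san}, and the BM theory
is the case $\lambda=0$. I take $\lambda$ to be constant; if it depends
smoothly on $K$, only its value at $K=0$ affects small perturbations of
a static solution.

Throughout, the interpolating function $\mu$ is continuously
differentiable and non-decreasing, with $\mu\approx a/a_0$ at small $a$,
$\mu\le1$, and $a\,d\mu/da$ bounded. The Hessian of $F$ with respect to
$a_i$ is $2(\delta_{ij}-M_{ij})$, where
$$M_{ij}=\mu\,\delta_{ij}+\frac{1}{a}\frac{d\mu}{da}\,a_ia_j.\eqno(4)$$
For a wave vector ${\bf k}$ I write $m=M_{ij}k_ik_j/k^2$. This ranges
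from $\mu$ across the field to $1-dP/da$ along it, and it is positive
wherever $a\ne0$.

The weak field limit is defined by scaling the metric perturbations, the
source $T^{\mu\nu}$ and $a_0$ by a common small factor, and keeping the
action to second order in that factor. The function $F$ is itself of
second order, so the MOND nonlinearity is retained in full. At this
order $F$ involves only the lapse, and the vector and tensor
perturbations behave as in GR. For the scalar perturbations I choose
spatial coordinates in which
$$N=1+\phi,\quad N_i=B_{,i},\quad\gamma_{ij}=(1-2\psi)\delta_{ij},
\eqno(5)$$
and I define the source potentials
$$\nabla^2U=4\pi G\rho,\quad\nabla^2Z=4\pi GT^{ii},\quad\phi_N=U+Z,
\eqno(6)$$
where $\rho=T^{00}$. Using $\dot\rho+T^{0i}{}_{,i}=0$ and integrating by
parts, one finds
$$\begin{aligned}
16\pi GL={}&\tfrac23(\nabla^2B)^2
-(\lambda+\tfrac23)(3\dot\psi+\nabla^2B)^2\\
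&+4\dot U\nabla^2B+2(\nabla\psi)^2-4\nabla\phi\cdot\nabla\psi\\
&+2F(|\nabla\phi|)+4\nabla U\cdot\nabla\phi+4\nabla Z\cdot\nabla\psi.
\end{aligned}\eqno(7)$$
For $\lambda\ne0$ the shift is fixed by
$$\lambda\nabla^2B=2\dot U-(2+3\lambda)\dot\psi.\eqno(8)$$
Substituting this, and dropping a term which depends only on the source,
gives
$$\begin{aligned}
8\pi GL={}&c_K^{-2}(\dot\psi-\dot U)^2+(\nabla\psi)^2
-2\nabla\phi\cdot\nabla\psi\\
&+F+2\nabla U\cdot\nabla\phi+2\nabla Z\cdot\nabla\psi
\end{aligned}\eqno(9)$$
with $c_K^2=\lambda/(2+3\lambda)$. Variation of $\phi$ yields
$$\psi=U+\phi_P,\qquad\nabla^2\phi_P=\nabla\cdot[(1-\mu)\nabla\phi],
\eqno(10)$$
which defines the potential $\phi_P$ of the ``phantom'' dark matter.
Variation of $\psi$ then yields
$$c_K^{-2}\ddot\phi_P=\nabla\cdot(\mu\nabla\phi)-\nabla^2\phi_N.
\eqno(11)$$
For a static source with negligible pressure this is the
Bekenstein-Milgrom equation \cite{bekmil} with $\psi=\phi$, as found in
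refs.\ \cite{san,bm}.

Short waves on such a solution obey
$$(1-m)\,\omega^2=c_K^2\,m\,k^2.\eqno(12)$$
In the MOND regime $m$ is small, so we need $c_K^2>0$. The factor $1-m$
is the inertia of the khronon. It is negative along the field wherever
$dP/da<0$, which is the sign condition found by Flanagan at $\lambda=0$.

\section{Instability of modified Ho\v{r}ava-Lifshitz gravity}

Eq.\ 12 is only a local relation, but it signals true growing modes.

\medskip
(A) {\it Let $c_K^2>0$. Consider a static solution of eqs.\ 10 and 11 in
which $\nabla\phi$ is continuous and vanishes at infinity, and $1/\mu$
is locally integrable. If $dP/da<0$ at some point, then the linearized
equations with fixed source have solutions proportional to
$e^{\Gamma_jt}$, with $\Gamma_j>0$ and $\Gamma_j\to\infty$.}
\medskip

To prove this I work in the Hilbert space of square integrable gradient
fields, with norm $\|\cdot\|$, and define
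$$q[{\bf w}]=\sup_{\bf y}\int(2{\bf w}\cdot{\bf y}
-{\bf y}\cdot M{\bf y})\,d^3x,\eqno(13)$$
where ${\bf y}$ runs over the same space. This quadratic form is lower
semicontinuous, and hence closed. Choosing ${\bf y}={\bf w}$ gives a
lower bound, and maximizing the integrand point by point gives an upper
bound:
$$\int{\bf w}\cdot(1-M){\bf w}\le q[{\bf w}]-\|{\bf w}\|^2
\le\int{\bf w}\cdot(M^{-1}-1){\bf w}.\eqno(14)$$
In particular $q$ is finite on gradients of test functions. For each
$\Gamma>0$ the form
$$Q_\Gamma[{\bf w}]=c_K^2\|\nabla{\bf w}\|^2
+\Gamma^2\bigl(q[{\bf w}]-\|{\bf w}\|^2\bigr)\eqno(15)$$
therefore defines a self-adjoint operator which is bounded below.

A null vector ${\bf w}$ of this operator gives a growing mode. By the
Riesz theorem the supremum in eq.\ 13 is attained in the completion with
respect to $\int{\bf y}\cdot M{\bf y}$. Since $1/\mu$ is locally
integrable, the maximizer is a locally integrable gradient $\nabla\eta$,
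and it obeys $\nabla\cdot(M\nabla\eta)=\nabla\cdot{\bf w}$. Testing the
null vector against gradients of test functions gives
$c_K^2\nabla^2(\nabla\cdot{\bf w})
=\Gamma^2\nabla\cdot(\nabla\eta-{\bf w})$. These two relations are the
linearized eqs.\ 11 and 10 for
$$\delta\phi=\eta\,e^{\Gamma t},\qquad
\delta\phi_P=(c_K/\Gamma)^2\,\nabla\cdot{\bf w}\,e^{\Gamma t}.
\eqno(16)$$

It remains to find null vectors. Let $e_1\le e_2\le\dots$ be the minimax
levels of $Q_\Gamma$. They are continuous in $\Gamma$, because the
numbers $1+e_j/\Gamma^2$ are the levels of the sum of the positive forms
$(c_K/\Gamma)^2\|\nabla{\bf w}\|^2$ and $q$. Choose a ball ${\cal B}$
outside of which $M\le1/2$, and let $\bar m$ be the largest eigenvalue
of $M$ anywhere. The lower bound in eq.\ 14 gives
$$Q_\Gamma\ge\Bigl[c_K^2\|\nabla{\bf w}\|^2
-\Gamma^2\bar m\int_{\cal B}{\bf w}^2\Bigr]
+\tfrac12\Gamma^2\|{\bf w}\|^2.\eqno(17)$$
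The bracket is the energy in a three-dimensional square well. Its number
of bound states, $n(\Gamma)$, is finite and non-decreasing, and it is
zero for small $\Gamma$. Hence $e_j\ge\Gamma^2/2$ for $j>n(\Gamma)$. It
follows that all levels are positive at small $\Gamma$. It also follows
that a vanishing level lies below the essential spectrum, and so is a
true eigenvalue.

Now let ${\bf e}$ be the direction of the field at a point where
$dP/da<0$. Near that point ${\bf e}\cdot M^{-1}{\bf e}<1$. Take
${\bf w}=\nabla[f\sin(\kappa\,{\bf e}\cdot{\bf x})/\kappa]$, with $f$ a
test function supported there. As $\kappa\to\infty$ the right side of
eq.\ 14 tends to $\frac12\int f^2({\bf e}\cdot M^{-1}{\bf e}-1)<0$. With
$j$ such fields of disjoint support, $q-\|\cdot\|^2$ is negative
definite on a subspace of dimension $j$. Thus $e_j<0$ for large enough
$\Gamma$, and $e_j$ must vanish at some $\Gamma_j>0$. Since
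$n(\Gamma_j)\ge j$, we have $\Gamma_j\to\infty$. This proves (A).

The criterion is sharp. If $dP/da\ge0$ everywhere then $M\le1$, and by
eq.\ 14 no $Q_\Gamma$ has a null vector.

The case $\lambda=0$ needs separate treatment. Flanagan's slow motion
equations \cite{fla} describe a fluid of density $\rho_P$, with
$4\pi G\rho_P=\nabla\cdot[(1-\mu)\nabla\phi]$, and velocity ${\bf v}$.
The fluid obeys the continuity equation and contributes to the Newtonian
potential $\Phi$. To linear order about a static solution,
$\dot{\bf v}=\nabla(\delta\phi-\delta\Phi)$. For radial perturbations
outside a fixed spherical body the first two statements give
$\delta\dot\Phi_{,r}=-4\pi G\rho_Pv$ and
$\delta\Phi_{,r}=P_a\,\delta\phi_{,r}$, where $P_a=dP/da$. Therefore
$$P_a\ddot v=-4\pi G\rho_P(1-P_a)\,v\eqno(18)$$
at each radius separately, with $4\pi G\rho_P=2P/r+P_a\,a_{,r}$. Since
$a_{,r}<0$, every shell with $P_a<0$ grows at a rate
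$\Gamma^2\ge2P/(r|P_a|)$. This diverges at the outer edge of the
unstable zone, where $P_a\to0$ and $P>0$. The BM theory requires $F$ to
approach a constant, so such a zone surrounds every sufficiently dense
spherical body. The same holds for the theory of ref.\ \cite{bs} when
its cosmological mass term is neglected.

A stable theory of this kind must therefore have $P$ non-decreasing,
that is,
$$\alpha(a)\ge2P(a_0)/a\qquad(a>a_0).\eqno(19)$$
The usual fits to galaxies have $P(a_0)$ of about $0.3a_0$ or more. So
$\alpha$ cannot fall below $10^{-8}$ at the orbit of the earth, whereas
the example in ref.\ \cite{san} has $\alpha\approx3\times10^{-16}$.
Moreover, in spherical symmetry $P$ is the excess over the Newtonian
acceleration. The limiting case of constant $P$ gives the planets an
anomalous acceleration of order $a_0$, which is excluded \cite{sj}. A
similar restriction is familiar from theories in which an added scalar
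carries the excess force \cite{zf}.

\section{Stabilized Ho\v{r}ava-Lifshitz gravity}

The trouble is that the single function $F$ both modifies the force law
and supplies the inertia of the khronon. To separate these roles I
propose
$$S=\frac{1}{16\pi G}\int[R-2\chi_{,\mu}\chi^{,\mu}+X^2+2F(a)]
\sqrt{-g}\,d^4x+S_m\eqno(20)$$
where
$$X=K+\chi'-u(C),\qquad\chi'=A^\mu\chi_{,\mu}.\eqno(21)$$
Matter does not couple to the scalar $\chi$. The quantity $u$ is one
number on each leaf. On a closed leaf its variation sets it equal to the
mean of $K+\chi'$ with weight $N\sqrt\gamma$. On an open leaf it is the
asymptotic value of $K+\chi'$, which is zero for an isolated system.

Several ingredients are borrowed. A variable which is constant on the
leaves appears in the theory of De Felice, Doll and Mukohyama
\cite{ddm}, who show how to impose this with a local multiplier, and who
also construct their theory by deforming gauge-fixed GR. Auxiliary
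scalars on a preferred foliation were studied in ref.\ \cite{gyy}. The
use of a degenerate kinetic term to avoid an extra mode is familiar from
refs.\ \cite{ln,dhg}. What is new, to my knowledge, is the combination
in eq.\ 20 and its effect on the khronon.

The variation of $X^2$ vanishes where $X=0$, and the scalar equation is
$2\nabla^\mu\nabla_\mu\chi=\nabla_\mu(XA^\mu)$. So every solution of
eq.\ 2 with $K=0$ is an exact solution of eq.\ 20, with $u=0$ and $\chi$
constant. This includes all solutions which are static in the preferred
frame, however strong the field. Likewise every Friedmann model of GR
with cosmological constant $-F(0)$ is an exact solution, with $u=3H$ and
$\chi$ constant. The rescaling of the cosmological $G$ by
$1/(1+3\lambda/2)$, which occurs for eq.\ 2, is absent.

Despite its appearance, $\chi$ is an auxiliary field. Up to a divergence
$R=K_{ij}K^{ij}-K^2+{}^{(3)}\!R$, and the kinetic terms combine into a
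single square:
$$K_{ij}K^{ij}-K^2+2\chi'^2+(K+\chi')^2=|K_{ij}+\chi'\gamma_{ij}|^2.
\eqno(22)$$
This is $\hat K_{ij}\hat K^{ij}$, the squared extrinsic curvature of
$\hat\gamma_{ij}=e^{2\chi}\gamma_{ij}$. For the terms linear in $u$,
write $K+\chi'=\frac13\hat K+\frac23K$, and recall that $N\sqrt\gamma K$
is $\partial_t\sqrt\gamma$ plus a spatial divergence. For the curvature
use ${}^{(3)}\!R=e^{2\chi}[\hat R+4\hat D^2\chi-2(\hat D\chi)^2]$. After
integration by parts the terms in $(\hat D\chi)^2$ cancel, and the
Lagrangian density is
$$\begin{aligned}
\frac{16\pi G{\cal L}}{\sqrt{\hat\gamma}}={}&
Ne^{-3\chi}\bigl[\hat K_{ij}\hat K^{ij}-\tfrac23u\hat K+u^2+2F\bigr]\\
&+Ne^{-\chi}\bigl[\hat R-4\hat\gamma^{ij}a_i\chi_{,j}\bigr]
+\tfrac43\dot u\,e^{-3\chi}.
\end{aligned}\eqno(23)$$
No time derivative of $N$ or $\chi$ remains.

The weak field limit follows from Sec.\ II. Put $u=0$ and
$\zeta=\psi-\chi$. By eq.\ 22 the Lagrangian is eq.\ 7 with
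$\lambda=-1$, with $\dot\psi$ replaced by $\dot\zeta$, and with
$-2(\nabla\chi)^2$ added. Thus $\nabla^2B=-\dot\zeta-2\dot U$, and eq.\ 9
becomes
$$\begin{aligned}
8\pi GL={}&(\dot\zeta-\dot U)^2+(\nabla\zeta)^2
-2\nabla\phi\cdot\nabla\zeta+F\\
&+2\nabla\chi\cdot\nabla(\zeta-\phi+Z)\\
&+2\nabla U\cdot\nabla\phi+2\nabla Z\cdot\nabla\zeta.
\end{aligned}\eqno(24)$$
Here $\chi$ is a multiplier which sets $\zeta=\phi-Z$. Variation of
$\phi$ gives eq.\ 10 again, and variation of $\zeta$ gives
$$\partial_t^2(\phi-\phi_N)=\nabla\cdot(\mu\nabla\phi)-\nabla^2\phi_N.
\eqno(25)$$
This replaces eq.\ 11. In a static field $\phi-\phi_N$ and $\phi_P$ are
equal, but the inertia in eq.\ 25 no longer involves $\mu$. When $c$ is
restored the left side carries a factor $c^{-2}$. The formal
non-relativistic limit is then the Bekenstein-Milgrom equation for
time-dependent sources as well as static ones. In the BM theory, by
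contrast, non-stationary systems have corrections of order unity
\cite{fla}.

The two potentials of the Newtonian gauge are $\Psi=\psi$ and
$\Phi=\phi+\dot B$. From eqs.\ 10 and 25 and the solution for $B$,
$$\Psi=U+\phi_P,\qquad\nabla^2\Phi=\nabla^2(\phi_N+\phi_P)-3\ddot U.
\eqno(26)$$
These are the potentials of linearized GR, each increased by the same
$\phi_P$. Photons and slow particles therefore respond to the same
phantom matter, even when it varies in time.

The next statement does not assume a weak or a static field.

\medskip
(B) {\it The theory has three local gravitational degrees of freedom.
About any solution, and for any $\mu$, they have positive kinetic energy
at short wavelengths. In the local preferred frame the two tensor modes
obey $\omega^2=k^2$ and the scalar obeys}
$$\omega^2=m\,k^2.\eqno(27)$$

After $\hat R$ is integrated by parts, eq.\ 23 depends only on the
fields and their first derivatives. The second-derivative terms in the
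field equations are then given by its Hessian with respect to those
derivatives. Neither $u$ nor minimally coupled matter contributes to
this Hessian. At a given point we may choose coordinates, without
changing the foliation, in which $N=1$, $N_i=0$ and
$\gamma_{ij}=\delta_{ij}$. Every term except $F$ is at most quadratic in
first derivatives, so its Hessian is the same as in flat space. The
function $F$ contributes $\nabla\phi\cdot(1-M)\nabla\phi$ to the
quadratic form, where $\phi$ now stands for $\delta\ln N$.

Fix the spatial coordinates by making the trace-free part of
$\delta\gamma_{ij}$ transverse. The tensor modes and the transverse
shift are as in GR, and they give factors $(\omega^2-k^2)^2$ and $k^4$
in the characteristic determinant. The longitudinal shift gives $k^2$.
Eliminating it leaves eq.\ 24 without sources, in which the block for
the pair $(\phi,\chi)$ is
$$k^2\begin{pmatrix}1-m&-1\\-1&0\end{pmatrix}.\eqno(28)$$
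Its determinant is $-k^4$, whatever the value of $m$. Eliminating this
pair sets $\phi=\zeta$ and leaves
$$8\pi GL=\dot\zeta^2-\nabla\zeta\cdot M\nabla\zeta.\eqno(29)$$
The full determinant is thus a nonzero constant times
$k^{10}(\omega^2-k^2)^2(\omega^2-mk^2)$. The powers of $k$ represent
elliptic equations on the leaves, as usual in HLG.

For the counting, note that eq.\ 23 is nondegenerate in the velocities
of $\hat\gamma_{ij}$, while the momenta of $N$ and $\chi$ vanish.
Preservation of these two constraints gives the equations for $N$ and
$\chi$. At fixed $\hat\gamma_{ij}$ and conjugate momentum, those
equations have the principal symbol in eq.\ 28, so they are elliptic on
every configuration. Apart from global modes, the four constraints are
then second class, and they remove $N$, $\chi$ and their momenta. Three
first class momentum constraints reduce the remaining twelve phase space
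variables to six. This establishes (B).

In the original theory the matrix in eq.\ 28 is replaced by its first
entry alone, which passes through zero when $P$ has a maximum. The
off-diagonal entries are the cure. The scalar can be somewhat
superluminal in the transition zone, where $m>1$. This causes no causal
paradox, because no signal travels backward in $C$.

For weak fields, stability holds beyond the short wave approximation and
beyond linear order.

\medskip
(C) {\it Let $\phi_0$ be any static solution of eq.\ 25, and let
$\phi_0+\eta$ be a regular solution with the same source and no energy
flux at infinity. There is a conserved energy $E$, vanishing when
$\eta=\dot\eta=0$, such that at all times}
$$\int\Bigl[\dot\eta^2+\tfrac14\,\mu\bigl(\tfrac14|\nabla\eta|\bigr)
|\nabla\eta|^2\Bigr]d^3x\le8\pi GE.\eqno(30)$$

Let $W({\bf a})=a^2-F(a)$, which has gradient $2\mu{\bf a}$ and Hessian
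$2M$. With $\mu_0=\mu(|\nabla\phi_0|)$, multiplication of eq.\ 25 by
$2\dot\eta$ shows that
$$\begin{aligned}
8\pi GE=\int\bigl[\dot\eta^2&+W(\nabla\phi_0+\nabla\eta)
-W(\nabla\phi_0)\\
&-2\mu_0\nabla\phi_0\cdot\nabla\eta\bigr]d^3x
\end{aligned}\eqno(31)$$
is conserved. By Taylor's formula and $M\ge\mu$, the last three terms of
the integrand add up to at least
$$2|\nabla\eta|^2\int_0^1(1-s)\,\mu(|\nabla\phi_0+s\nabla\eta|)\,ds.$$
The argument of $\mu$ is at least $|\nabla\eta|/4$, except on an
interval in $s$ of length at most $1/2$. The integral of $1-s$ over the
rest is at least $1/8$, and eq.\ 30 follows. No symmetry has been used,
and no assumption about the sign of the phantom density.

The energy argument extends to slowly moving matter. Neglect $Z$ and
$\ddot U$ in eq.\ 26, so that the matter moves in the potential
$\Phi=\phi_N+\phi_P$. Its kinetic and internal energy then changes at
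the rate $-\int\dot\rho\,\Phi$. Eqs.\ 10 and 25 give
$$\frac{d}{dt}\int\Bigl[\frac{(\dot\phi-\dot\phi_N)^2+W}{8\pi G}
+\rho\phi\Bigr]d^3x=\int\dot\rho\,\Phi\,d^3x,\eqno(32)$$
with energies measured from a reference solution of the same mass. The
sum is conserved. Since $W$ is convex, the minimum over $\phi$ and
$\dot\phi$ of the integral on the left is the Bekenstein-Milgrom
potential energy. So an equilibrium which minimizes the energy in
ordinary MOND also minimizes it here.

We are now free to choose a function which (A) forbids in the original
theory, one with $\mu=1$ exactly for all $a\ge a_*$.

\medskip
(D) {\it In a region where $a>a_*$, the field equations are satisfied by
every solution of GR with matter, a free massless scalar $\chi$ and
cosmological constant $-F(a_*)$, foliated so that $X=0$. Conversely, for
any solution with $du/dC\le0$, the maximum of $|e^{-\chi}X|$ over a
bounded part of a leaf in this region is attained on its boundary. If
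$X$ vanishes on that boundary at each time, then $g_{\mu\nu}$ and $\chi$
obey Lorentz invariant equations in which $C$ does not appear.}
\medskip

The first part holds because $F$ is constant and the variation of $X^2$
vanishes. For the converse, vary $C$ within the region. Then
$\delta A_\mu=-ND_\mu\delta C$ and
$\delta X=\nabla_\mu\delta A^\mu+\chi_{,\mu}\delta A^\mu
-(du/dC)\,\delta C$. Two integrations by parts give
$$D_i\bigl[N^2e^{\chi}D^i(e^{-\chi}X)\bigr]+N\frac{du}{dC}\,X=0.
\eqno(33)$$
The maximum principle applies to this equation, and (D) follows. The
condition on $u$ holds for an isolated system, and for $u=3H$ with $H$
non-increasing.

Eq.\ 33 has no source. LI violation can thus enter a high acceleration
region only from the MOND regions which border it, including the small
ones around points where the field vanishes. Apart from these boundary
effects, any solution of GR on maximal slices is available with constant
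$\chi$, whatever its velocity through the preferred frame. The
post-Newtonian parameters, including the preferred frame parameters,
have their GR values, and compact binaries emit no scalar radiation. It
is known that HLG itself reduces to GR on maximal slices when $\alpha=0$
\cite{br,fhb}. But there the limit is singular, since the speed in
eq.\ 12 diverges and the khronon can no longer be treated
perturbatively. Here eq.\ 29 is regular at $M=1$, and the khronon simply
becomes the field $\chi$ moving at the speed of light.

One boundary effect deserves attention. In Bekenstein-Milgrom theory the
Galactic field induces a quadrupole
$-\frac12Q_2x^ix^j(e_ie_j-\frac13\delta_{ij})$ in the potential of the
Sun, with ${\bf e}$ directed to the Galactic center \cite{mil09}.
Cassini tracking gives $Q_2=(1.6\pm1.8)\times10^{-27}$ s$^{-2}$
\cite{park}. Such limits conflict with the gradual interpolating
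functions preferred by galaxies \cite{dhf}. Since eq.\ 20 has the same
static solutions, it inherits the conflict.

A known remedy is to suppress MOND below some length $\ell$
\cite{bde,mil23}, and this can be done here without loss of weak field
stability. Replace the argument of $F$ by $|D\nu|$, where
$(1-\ell^2D^2)\nu=\ln N$ is imposed with a multiplier. For weak fields
$\nu={\cal S}\phi$, with ${\cal S}=(1-\ell^2\nabla^2)^{-1}$. The
derivation of eqs.\ 25 and 26 is unchanged, except that
$(1-\mu)\nabla\phi$ becomes ${\cal S}{\bf P}$, where
${\bf P}=[1-\mu(|\nabla\nu|)]\nabla\nu$. In the energy, $\int W$ becomes
$\|\nabla\phi\|^2-\|\nabla{\cal S}\phi\|^2+\int W(\nabla{\cal S}\phi)$.
This is still convex, so $E$ is still positive.

The phantom potential is now the convolution of $\nabla\cdot{\bf P}$
with ${\cal G}=-(1-e^{-r/\ell})/4\pi r$. One finds
${\cal G}_{,rr}-{\cal G}_{,r}/r=-b(r/\ell)/4\pi\ell^3$, where
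$b(x)=\int_0^1e^{-xs}(s/x+s^2)\,ds$. This function is positive and
decreasing, with $\int_0^\infty xb\,dx=2$ and hence
$\int_0^\infty x^2|db/dx|\,dx=4$. Let $Y=(3\cos^2\theta-1)/2$, with
$\theta$ measured from ${\bf e}$. The averages of $|Y|$ and
$|Y_{,\theta}|$ over the sphere are $2/(3\sqrt3)$ and $1$. Since
$Q_2=-\frac32(e_ie_j-\frac13\delta_{ij})\phi_{P,ij}$,
$$|Q_2|\le\frac{P_{\max}}{4\pi\ell^3}\int|\nabla(bY)|\,d^3x
\le\Bigl(2+\frac{8}{3\sqrt3}\Bigr)\frac{P_{\max}}{\ell}.\eqno(34)$$
This holds for any mass distribution and any external field. The radial
acceleration relation of galaxies \cite{mls} has $P=a_0z^2/(e^z-1)$,
where $a_0z^2$ is the Newtonian acceleration, so $P_{\max}<0.65a_0$.
Then $|Q_2|<9\times10^{-27}({\rm pc}/\ell)$ s$^{-2}$. This is smaller
than the Cassini uncertainty for $\ell\ge5$ pc, a length far below the
scales probed by rotation curves.

\section{Conclusions}

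In modified HLG as it has been formulated, the preferred frame cannot be
hidden arbitrarily well. The coupling $\alpha$ may fall no faster than
$1/a$, and any more rapid return to GR brings growth rates without
bound.

The action in eq.\ 20 removes this limit. It retains MOND, the enhanced
lensing, the single metric and the three propagating modes of the
original theory, and it has one parameter fewer. Its modes have positive
kinetic energy and real speeds on every background, and its static weak
fields are stable whatever their geometry. The Friedmann equation is
unmodified. Above a finite acceleration the foliation can become a mere
choice of slicing, while the khronon survives as an ordinary massless
scalar.

Several things have not been shown. Statement (B) concerns the
constraints and characteristics, and is not an existence theorem for the
nonlinear equations. Statement (C) applies for as long as the solution
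remains regular. The version with a screening length has been analyzed
only for weak fields. The degeneracy in eq.\ 22 is essential, and I know
of no symmetry which protects it from quantum corrections; nor have I
addressed renormalizability. The function $F$ is still put in by hand.

Finally, the scalar speed vanishes at $a=0$, as it does in the original
theory, so cosmological fluctuations will require a nonlinear treatment.
Unlike the theories of refs.\ \cite{bs,sz}, eq.\ 20 contains nothing
which behaves as cosmic dark matter. The term used for that purpose in
ref.\ \cite{bs} is a function of the lapse alone, and it could be added
without affecting (B). Whether the resulting theory fits the microwave
background remains to be determined.

\begin{thebibliography}{99}
\bibitem{hor} P. Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009).
\bibitem{bps} D. Blas, O. Pujol\`as and S. Sibiryakov, Phys. Rev. Lett.
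{\bf 104}, 181302 (2010); JHEP 04 (2011) 018.
\bibitem{san} R.H. Sanders, Phys. Rev. D {\bf 84}, 084024 (2011).
\bibitem{mil83} M. Milgrom, Astrophys. J. {\bf 270}, 365 (1983).
\bibitem{bekmil} J. Bekenstein and M. Milgrom, Astrophys. J. {\bf 286},
7 (1984).
\bibitem{bm} L. Blanchet and S. Marsat, Phys. Rev. D {\bf 84}, 044056
(2011).
\bibitem{zfs} T.G. Z{\l}o\'snik, P.G. Ferreira and G.D. Starkman, Phys.
Rev. D {\bf 75}, 044017 (2007).
\bibitem{bb} M. Bonetti and E. Barausse, Phys. Rev. D {\bf 91}, 084053
(2015).
\bibitem{bs} L. Blanchet and C. Skordis, JCAP 11 (2024) 040.
\bibitem{fla} \'E.\'E. Flanagan, Astrophys. J. {\bf 958}, 107 (2023),
arXiv:2302.14846. The slow motion equations are eqs.\ 19 and 21--25
there.
\bibitem{sj} M. Sereno and Ph. Jetzer, Mon. Not. R. Astron. Soc.
{\bf 371}, 626 (2006).
\bibitem{zf} H.S. Zhao and B. Famaey, Astrophys. J. {\bf 638}, L9
(2006); J.-P. Bruneton and G. Esposito-Far\`ese, Phys. Rev. D {\bf 76},
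124012 (2007).
\bibitem{ddm} A. De Felice, A. Doll and S. Mukohyama, arXiv:2004.12549.
\bibitem{gyy} X. Gao, M. Yamaguchi and D. Yoshida, arXiv:1810.07434.
\bibitem{ln} D. Langlois and K. Noui, JCAP 02 (2016) 034.
\bibitem{dhg} E. Barausse, M. Crisostomi, S. Liberati and L. ter Haar,
arXiv:2101.00641.
\bibitem{br} J. Bellor\'{\i}n and A. Restuccia, Int. J. Mod. Phys. D
{\bf 21}, 1250029 (2012).
\bibitem{fhb} N. Franchini, M. Herrero-Valea and E. Barausse,
arXiv:2103.00929.
\bibitem{mil09} M. Milgrom, Mon. Not. R. Astron. Soc. {\bf 399}, 474
(2009).
\bibitem{park} R.S. Park et al.\ (2026), as quoted by A.A.
V\u{a}r\u{a}\c{s}teanu et al., arXiv:2608.03576.
\bibitem{dhf} H. Desmond, A. Hees and B. Famaey, arXiv:2401.04796.
\bibitem{bde} E. Babichev, C. Deffayet and G. Esposito-Far\`ese, Phys.
Rev. D {\bf 84}, 061502 (2011).
\bibitem{mil23} M. Milgrom, Phys. Rev. D {\bf 108}, 084005 (2023).
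\bibitem{mls} S.S. McGaugh, F. Lelli and J.M. Schombert, Phys. Rev.
Lett. {\bf 117}, 201101 (2016).
\bibitem{sz} C. Skordis and T. Z{\l}o\'snik, Phys. Rev. Lett. {\bf 127},
161302 (2021).
\end{thebibliography}

\end{document}
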